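# Nonlinear instability of isotropic and anisotropic exponential inflation in the Starobinsky-Bel-Robinson gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the exponential inflationary solutions of the Starobinsky-Bel-Robinson gravity among diagonal Bianchi metrics of all types, and prove that none is stable, for either sign of the $R^2$ coefficient. The classification contains a new Bianchi type II family, which exists for all positive couplings thanks to the Pontryagin density. The de Sitter solution previously found to be stable for a negative $R^2$ coefficient is nonlinearly unstable: almost every nearby Bianchi type I solution reaches a curvature singularity in finite time. The underlying phase-volume bound holds in any $f(R,\mathcal G)$ gravity with a non-degenerate Hessian. If only axisymmetric perturbations are allowed, the de Sitter solution remains unstable, whereas a type II solution is an attractor for an open set of couplings.

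## I. Introduction

The Starobinsky model [1] obtains inflation from a single $R^2$ term, so it is important to know how it responds to further curvature corrections. Ketov [2] proposed adding the square of the Bel-Robinson tensor, as suggested by superstring theory. In the resulting Starobinsky-Bel-Robinson (SBR) gravity, Ketov, Pozdeeva, and Vernov [3] found an unstable de Sitter solution and a slow-roll attractor among Friedmann-Lemaître-Robertson-Walker (FLRW) metrics.

Do, Nguyen, and Pham [4] asked whether the model admits any stable exponential inflation. They found that anisotropic Bianchi type I solutions require a negative $R^2$ coefficient, and that the axisymmetric ones are unstable in a small-anisotropy approximation. For a sufficiently negative coefficient they obtained a de Sitter solution that is stable against isotropic perturbations. Their method has since been applied to other higher-order models [5]. Isotropic stability criteria for $f(R,\mathcal G)$ gravity are given in Ref. [6].

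The closest work on anisotropy is that of De Felice and Tanaka [7]. They showed that generic $f(R,\mathcal G)$ gravity has a ghost on Bianchi type I backgrounds. They also found that the shear decays at linear order and that the ghost becomes infinitely massive in the isotropic limit, which suggested that it may decouple. Linear instabilities near isotropy have been found in cubic gravities [8,9].

We settle the question of Ref. [4] at the nonlinear level for all diagonal Bianchi metrics. In particular, the heavy mode of Ref. [7] does not decouple from the exact dynamics, even when it oscillates instead of growing exponentially. We also find a violation of the cosmic no-hair conjecture [10] among axisymmetric universes.

Several ingredients have precedents. Inflating type II metrics occur in quadratic gravity [11] and with a Chern-Simons coupling [12]. The degeneracy behind our anisotropic solutions is familiar in $f(R)$ gravity [13]. The Liouville measure on cosmological solutions goes back to Ref. [14], and singularities with finite scale factors occur in Lovelock gravity [15].

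The paper is arranged as follows. (i) Section II classifies the solutions. (ii) Section III analyzes their stability. (iii) Section IV concludes. The curvature is listed in the Appendix.

## II. Basic setup

### A. The model

We consider the vacuum theory [2–4]

$$S=\frac{M_p^2}{2}\int d^4x\sqrt{-g}\left[R+\alpha_1R^2+\alpha_2(\mathcal G^2-P_4^2)\right],\qquad \alpha_1\neq0,\quad\alpha_2>0,\tag{2.1}$$

where $\mathcal G$ and $P_4={}^*\!R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ are the Gauss-Bonnet and Pontryagin densities. The original model has $\alpha_1>0$, and the modified model of Ref. [4] has $\alpha_1<0$.

With $I=(R/2,\mathcal G/8,P_4/8)$, the bracket is equivalent to $\phi\cdot I-U(\phi)$, where

$$U=\frac{(\phi_1-2)^2}{16\alpha_1}+\frac{\phi_2^2-\phi_3^2}{256\alpha_2}.\tag{2.2}$$

The auxiliary equations $I_a=U_a\equiv\partial U/\partial\phi_a$ give $\phi=(2+4\alpha_1R,\,16\alpha_2\mathcal G,\,-16\alpha_2P_4)$.

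We study the metrics

$$ds^2=-dt^2+\sum_i a_i^2(t)(\omega^i)^2,\tag{2.3}$$

where $\omega^i$ is an invariant coframe of any three-dimensional Lie group. Put $H_i=\dot a_i/a_i$, $V=a_1a_2a_3$, $\theta=3H=\dot V/V$, and $D=d/dt+\theta$. The state $X$ consists of $H_i,\dot H_i,\ddot H_i$ and the structure functions $c^i{}_{jk}$ of the spatial orthonormal frame.

An *exponential inflationary solution* is one with constant $X=X_0$ and all $H_i>0$. It is *stable* within a class of metrics if all solutions of that class starting sufficiently near $X_0$ remain forever in any prescribed neighborhood of $X_0$.

Since $c^i{}_{jk}\propto a_i/(a_ja_k)$, a non-zero constant $c^i{}_{jk}$ requires $H_i=H_j+H_k$. For positive rates, $H_i$ is then strictly the largest and $i\ne j,k$. After relabeling, only $c^1{}_{23}\equiv2k$ can survive. Hence only type I ($k=0$) and type II ($k\ne0$) can occur.

For these types write $h=H_1$, $s=H_2+H_3$, and $q=H_2H_3$. Then $\dot k=(h-s)k$, and the Appendix gives

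$$I_1=D\theta-W,\qquad I_2=DJ_2,\qquad I_3=DJ_3,\tag{2.4}$$

$$W=hs+q+k^2,\qquad J_2=hq+k^2(s-3h),\qquad J_3=k(h^2-hs+q-2k^2).$$

For unimodular Bianchi types, the ansatz may be inserted in the action if the lapse is also varied [16]. After integration by parts, the field equations are the Euler-Lagrange equations of $-V\ell$, with

$$\ell=\dot\phi_1\theta+\dot\phi_2J_2+\dot\phi_3J_3+\phi_1W+U.\tag{2.5}$$

The lapse equation says that the conserved energy of this Lagrangian vanishes.

On an exponential solution $\phi$ is constant. The terms $\phi_2I_2$ and $\phi_3I_3$ are then topological, and the covariant field equations reduce to

$$\phi_1G_{\mu\nu}+Ug_{\mu\nu}=0.\tag{2.6}$$

### B. Isotropic inflation

If $\phi_1\neq0$, Eq. (2.6) makes the metric Einstein. Type II is excluded, because $h=s$ gives $R^1{}_1-R^0{}_0=2k^2+2q>0$. For type I, the spatial Ricci eigenvalues $\theta H_i$ must coincide. This leaves the known de Sitter solution, $96\alpha_2H^6=1$.

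Its isotropic perturbations follow from the Friedmann equation (3.2) below, as in Ref. [3]:

$$2(\alpha_1+16\alpha_2H^4)(\delta\ddot H+3H\delta\dot H)=\delta H.\tag{2.7}$$

There is a growing mode if $\alpha_1+16\alpha_2H^4>0$. Both modes decay in the range found in Ref. [4],

$$\alpha_1<-(4\alpha_2/9)^{1/3},\qquad\text{equivalently}\quad 6\alpha_1H^2<-1.\tag{2.8}$$

### C. Anisotropic inflation

The other branch of Eq. (2.6) is $\phi_1=U=0$, or

$$R=-\frac1{2\alpha_1},\qquad P_4^2-\mathcal G^2=\frac1{4\alpha_1\alpha_2}.\tag{2.9}$$

Every metric with constant $R,\mathcal G,P_4$ obeying Eq. (2.9) is a solution.

For type I, let $e_2=hs+q$ and $e_3=hq$. We recover the conditions of Ref. [4],

$$\theta^2-e_2=-\frac1{4\alpha_1},\qquad 256\alpha_1\alpha_2\theta^2e_3^2=-1,\tag{2.10}$$

which require $\alpha_1<0$.

For type II, put $w=q-2k^2$. At $h=s$ we have $R=2(3h^2-q-k^2)$, $\mathcal G=16h^2w$, and $P_4=16hkw$. The conditions become

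$$k^2=3h^2-q+\frac1{4\alpha_1},\qquad 1024\,\alpha_1\alpha_2h^2w^2(k^2-h^2)=1.\tag{2.11}$$

Setting $q=\rho h^2$, with $0<\rho\le1/4$, gives

$$1024\,\alpha_1\alpha_2h^2\Big[(6-3\rho)h^2+\frac1{2\alpha_1}\Big]^2\Big[(2-\rho)h^2+\frac1{4\alpha_1}\Big]=1.$$

For $\alpha_1>0$, the left side increases strictly from zero to infinity with $h$, and $k^2$ is positive. We have proved the following.

**Result 1.** *The exponential inflationary solutions are the de Sitter solution, the type I solutions (2.10), and the type II solutions (2.11) with $H_1=H_2+H_3$. For all $\alpha_1,\alpha_2>0$ and every ratio $H_2/H_3>0$, there is exactly one type II solution, up to the sign of $k$.*

Thus the original SBR model does admit anisotropic exponential inflation.

## III. Stability analysis

### A. Bianchi type I dynamical system

For $k=0$ we have $\phi_3=0$. Define

$$\psi=\dot\phi_2,\qquad A_i=\phi_1+\psi H_i,\qquad A=\phi_1+\psi H,\qquad Q_i=A_id_i,$$

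where $d_1=H_2-H_3$ and cyclically. The momenta $\pi_i=\partial\ell/\partial H_i$ obey $D\pi_i=\ell$, and $\pi_3-\pi_2=Q_1$. Therefore $\sum_iQ_i=0$ and

$$\dot\theta=U_1-\theta^2+e_2,\qquad \dot e_3=U_2-\theta e_3,\qquad \dot Q_i=-\theta Q_i.\tag{3.1}$$

The Friedmann equation is

$$\theta\dot\phi_1+3e_3\psi+e_2\phi_1=U.\tag{3.2}$$

For $\theta>0$ it fixes $\dot\phi_1$, so the free data are $x=(H_i,\phi_1,\phi_2,\psi)$. We treat together the general case, with $n=2$ independent shear components, and the axisymmetric case $H_2=H_3$, with $n=1$.

Call $x$ *regular* if the velocity Hessian of $\ell$ is invertible. The equations then form a smooth dynamical system near $x$. Since $\dot\phi_1$ shifts all $\pi_i$ equally, the determinant of this Hessian is proportional to the Jacobian of the polynomial map

$$\Pi:x\mapsto(Q,\phi_1,\phi_2,\theta,e_3).$$

For $n=1$ it is proportional to $H_2^2(H_1-H_2)^2$. For $n=2$, the bordered determinant is the quadratic form $\partial^2\ell/\partial H_i\partial H_j$ evaluated on the vector $\nabla\theta\times\nabla e_3=(H_id_i)$. This equals

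$$-\sum_i d_i^2(\phi_1H_i^2+\psi e_3).\tag{3.3}$$

In both cases, anisotropic data are regular near any isotropic point with $H>0$ and $A\ne0$.

The key variables are

$$u=H^3-e_3=\tfrac16H|d|^2+O(|d|^3),\qquad Y=H^2U_1-U_2-3H^4.\tag{3.4}$$

Using $e_2=3H^2-|d|^2/6$ in Eq. (3.1) gives the exact relation

$$\dot u=Y-\tfrac16H^2|d|^2-3Hu.\tag{3.5}$$

Because $u$ is quadratic in the shear, its dynamics is invisible in the linearization about FLRW.

Let $\tau=\ln[V/V(0)]$, and let "vol" be the pull-back of Lebesgue measure under $\Pi$. Its density is positive on regular data. The momenta of $\phi_1,\phi_2$ are $-V\theta,-Ve_3$. The $n$ anisotropy coordinates are cyclic, with momenta linear in $VQ$.

On the zero-energy surface, evolution in $\tau$ is Hamiltonian. By Liouville's theorem it preserves

$$d^n(VQ)\,d\phi_1\,d\phi_2\,d(V\theta)\,d(Ve_3).$$

Regular expanding evolution therefore multiplies vol by exactly $e^{-(n+2)\tau}$.

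Suppose that a set $\mathcal S$ of data evolves regularly, with $\theta>0$, up to $\tau=T$, and that it then satisfies

$$\theta,|\phi|\le M,\qquad |Q|\le Me^{-T},\qquad |u|\le Me^{-2T},\qquad |Y|\le Me^{-T}.\tag{3.6}$$

Since $\partial Y/\partial\phi_2=-1/(128\alpha_2)$, we may use $(u,Y)$ as coordinates in place of $(e_3,\phi_2)$. The region (3.6) then has Lebesgue measure $O(e^{-(n+3)T})$. The number of regular preimages under $\Pi$ is bounded by Bézout's theorem. Consequently,

$$\operatorname{vol}(\mathcal S)\le C(M)\,e^{-T}.\tag{3.7}$$

### B. Stability analysis of the isotropic fixed point

Let $\mathcal K$ be a compact set of data on which $\theta>0$ and $A_1A_2A_3\neq0$. Consider a solution that stays regular and in $\mathcal K$ up to $\tau=T\ge1$. Equation (3.1) gives $Q=O(e^{-\tau})$, and hence $d=O(e^{-\tau})$ and $u=O(e^{-2\tau})$.

Integrate Eq. (3.5) over a final time interval whose length is a small constant times $e^{-T}$. The average of $Y$ on this interval is $O(e^{-T})$. Since $\dot Y$ is bounded on $\mathcal K$, the final value of $Y$ is also $O(e^{-T})$. Thus Eq. (3.6) holds, and Eq. (3.7) applies with $T=3N$.

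**Result 2.** *The Bianchi type I data that stay regular and in $\mathcal K$ for $N\geq 1$ e-folds have volume at most $C_{\mathcal K}e^{-3N}$. Those that do so forever have measure zero. Both statements also hold within the axisymmetric class.*

The only properties of $U$ needed here are smoothness and $\nabla_\phi Y=U''(H^2,-1)^T\neq0$. Result 2 therefore holds in any smooth $f(R,\mathcal G)$ theory, in any chart of its Legendre transform with $f_{RR}f_{\mathcal{GG}}\ne f_{R\mathcal G}^2$.

Every neighborhood of the de Sitter state $X_0$ contains anisotropic axisymmetric data. To construct them, take $H_1-H_2$ small and non-zero, set $\dot H_i=\ddot H_i=0$, and solve Eq. (3.2) for $H$. This is possible because the de Sitter root of $1-96\alpha_2H^6$ is simple.

These data are regular. The corresponding solution has the prescribed $X$, since for $n=1$ the values of $R,\mathcal G,\dot R,\dot{\mathcal G}$ determine $\dot H_i,\ddot H_i$. On regular data $X$ depends continuously on $x$, so each neighborhood contains a set of positive volume.

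If $\phi_1\ne0$ at $X_0$, anisotropic solutions remain regular while they are near $X_0$, because $Q$ cannot vanish. Result 2 then contradicts stability. If $\phi_1=0$, then $6\alpha_1H^2=-1/4$, and Eq. (2.7) has a growing mode. Hence *the de Sitter solution is unstable for all couplings, already among axisymmetric type I metrics.*

### C. Finite-time singularities

We next determine how the instability ends. Let $\bar x$ be a point on an FLRW solution with $\bar H>0$ and $\bar A\ne0$. For anisotropic solutions starting near $\bar x$, define

$$\epsilon=\sqrt{\bar H/6}\,\frac{|Q|}{|\bar A|},\qquad r=\frac{\sqrt u}{\epsilon},\qquad v=\frac Y\epsilon.$$

Then $\epsilon=\epsilon(0)e^{-\tau}$. For fixed $M$ and small $\delta$, consider the evolution while

$$0<r\le3,\qquad |v|\le M,\qquad \epsilon\le\delta,\qquad |H-\bar H|+|\phi-\bar\phi|\le\delta.\tag{3.8}$$

We do not assume that $\psi$ is bounded.

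**Reduced equations.** As long as $A/\bar A\ge1/4$ and $d$ is small, the ratio $\psi/A=(1-\phi_1/A)/H$ is bounded. Thus $A_i=A[1+O(|d|)]$, and Eq. (3.4) gives

$$r=\frac{\bar A}{A}[1+O(\delta)],\qquad |d|\asymp\epsilon r,\qquad \psi=O(1/r).\tag{3.9}$$

Together with $r\le3$, these estimates strictly improve the two assumptions just made. By continuity they hold throughout (3.8). Expression (3.3) equals $-H^2A|d|^2[1+O(|d|)]$, so the solution remains regular.

Equations (3.1) and (3.2) now read

$$\dot H=\tfrac13U_1-2H^2+O(\epsilon^2),\qquad \dot\phi_1=-H^2\psi+\frac{U-3H^2\phi_1}{3H}+O(\epsilon^2).$$

With $\Phi=\phi_1+H^2\phi_2$, it follows that

$$\dot Y=-c\psi+b_0(H,\phi)+O(\epsilon^2),\qquad \dot\Phi=b_1(H,\phi)+O(\epsilon^2),\tag{3.10}$$

where $b_0,b_1$ are smooth and

$$c=U_{22}+H^4U_{11}=\frac{\alpha_1+16\alpha_2H^4}{128\alpha_1\alpha_2}.$$

On an FLRW solution $Y\equiv0$, so $b_0=c\psi$ at $\bar x$. Equation (3.9) also gives $r(\psi-\bar\psi)=\bar A(1-r)/\bar H+O(\delta)$. Therefore

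$$2r\dot Y=\Omega(r-1)+O(\delta),\qquad \Omega=2\bar c\bar A/\bar H.\tag{3.11}$$

As in the Levi-Civita regularization of collisions, introduce a new time by $dt=2\epsilon r\,d\lambda$. Equations (3.5) and (3.11) become

$$\frac{dr}{d\lambda}=v+O(\delta),\qquad \frac{dv}{d\lambda}=\Omega(r-1)+O(\delta).\tag{3.12}$$

The errors are uniform as $r\to0$.

**Nature of an endpoint.** Let $\Omega\neq0$, and suppose a solution obeys (3.8) up to a finite maximal time $t_*$. Then $\liminf r=0$, since otherwise it stays in a compact set of regular data and can be continued.

If all $\dot H_i$ were bounded, $d$ would be Lipschitz, and so $r\le C(t_*-t)$. By Eq. (3.11), $\dot Y$ would eventually have a fixed sign, with $|\dot Y|\ge C'/(t_*-t)$. This contradicts the boundedness of $Y$. Hence some $\dot H_i$ is unbounded, and so is the Kretschmann scalar (A3).

**The modified model.** Let $\bar x$ be the de Sitter point in the range (2.8). Then $\bar c>0$ and $\bar A=2+48\alpha_1\bar H^2<0$. Thus $\Omega=-\omega^2<0$, and Eq. (3.12) is a perturbed oscillator. Set $M=2\omega$ and

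$$\mathcal E=(r-1)^2+v^2/\omega^2.$$

If $X$ starts near $X_0$, then $\epsilon$ and $r-1$ are initially small. So is $v$, because Eq. (3.5) gives $Y=O(|d||\dot d|+|d|^2)$.

The map $(H,\phi_1,\phi_2)\mapsto(H,\Phi,Y)$ has Jacobian $-c\neq0$. In the region (3.8), the pair $\xi=(H,\Phi)$ therefore obeys

$$\dot\xi=f_0(\xi)+O(\epsilon),$$

where $f_0$ is the FLRW vector field. By Eq. (2.7), $\bar\xi$ is a hyperbolic sink of $f_0$. A quadratic Lyapunov function gives

$$|\xi-\bar\xi|\le C\big(|\xi(0)-\bar\xi|+\epsilon(0)\big).$$

For sufficiently close initial data, (3.8) thus holds as long as the solution exists and $\mathcal E\le4$.

Suppose $\mathcal E$ reaches $9/4$. By Gronwall's inequality, during the next $\lambda$-period $2\pi/\omega$ the solution stays within $O(\delta)$ of the unperturbed oscillation, for as long as it exists. That oscillation reaches $r=-1/2$. The solution must therefore end before the period is completed, with $\mathcal E<4$ throughout.

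Whether or not $\mathcal E$ reaches $9/4$, the bounds (3.8) hold for the entire lifetime. A solution that lives forever then satisfies Eq. (3.6) for every $T$. By Eq. (3.7), such solutions have measure zero.

**Result 3.** *In the range (2.8), almost every Bianchi type I solution starting sufficiently near the de Sitter state ends at a finite proper time with unbounded Kretschmann scalar. Until then, $H_i$, $R$, and $\mathcal G$ stay close to their de Sitter values. The same holds for almost every axisymmetric solution.*

**The original model.** For $\alpha_1>0$, let $\bar x$ be any expanding FLRW state with $\bar A>0$. This is the condition that tensor modes are not ghosts [7]. Now $\Omega>0$, and we set $M=2\sqrt\Omega$.

Fix a small $\eta>0$. Choose axisymmetric data with $H=\bar H$, $\phi=\bar\phi$, $A=\bar A/(1-\eta)$, and $\epsilon(0)\to0$. Initially $v=0$ and $r\to1-\eta$. The unperturbed solution of Eq. (3.12) is

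$$r=1-\eta\cosh(\sqrt\Omega\,\lambda),$$

which reaches $-1/2$ at a finite $\lambda_\eta$.

Since $dH/d\lambda$ and $d\phi/d\lambda$ are $O(\epsilon)$, we may take $\delta=C_\eta\epsilon(0)$ on this interval. Gronwall's inequality shows that the solution becomes singular within a time $O(\epsilon(0)\lambda_\eta)$. Initially $\psi-\bar\psi=O(\eta)$, and Eq. (3.5) with $Y=0$ gives $\dot d=O(|d|)$. Letting $\eta\to0$, with $\epsilon(0)\to0$ fast enough, gives the next statement.

**Result 4.** *For $\alpha_1>0$, every expanding flat FLRW state with $A>0$ is a limit, in $H_i,\dot H_i,\dot R,\dot{\mathcal G}$, of type I data that reach a curvature singularity after times tending to zero.*

This applies to the slow-roll attractor of Ref. [3] wherever its tensor modes are not ghosts.

### D. Stability analysis of the anisotropic type I fixed points

At an anisotropic fixed point of either type, $U(\phi_0)=0$ and $V\phi_0\cdot I$ is a total derivative. With $\varphi=\phi-\phi_0$, the Lagrangian is exactly equivalent to

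$$V\left[\varphi\cdot(I-I_0)-\tfrac12\varphi\cdot U''\varphi\right].\tag{3.13}$$

Let $L(\mu)$ map metric perturbations proportional to $e^{\mu t}$ to $\delta I$. The linearized metric equations involve only $\varphi$, so the linearization is block triangular. The adjoint of $d/dt$ with weight $V$ is $-D$. These equations are therefore solved by $\varphi\propto e^{\nu t}$ whenever $L(-\theta-\nu)^T\varphi=0$. For a smooth system with square $L$, we conclude that

$$\det L(\mu)=0\quad\Longrightarrow\quad \nu=-\theta-\mu\ \text{ is an eigenvalue.}\tag{3.14}$$

We also use a standard fact [17]. If a fixed point of a smooth system has an eigenvalue $\nu>0$ with eigenvector $\mathbf e$, there is an orbit whose deviation is $e^{\nu t}\mathbf e+o(e^{\nu t})$ as $t\to-\infty$. Its conserved energy is $V$ times a bounded function, and $V\to0$. It therefore satisfies the Friedmann equation, and its existence proves instability.

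An axisymmetric fixed point with $H_1\ne H_2$ is regular for $n=1$. In this class $\delta e_2=H_2\,\delta\theta+\delta e_3/H_2$. Acting on $(\delta\theta,\delta e_3)$, we find

$$L=\begin{pmatrix}\mu+2\theta-H_2&-1/H_2\\ e_3&\mu+\theta\end{pmatrix},\qquad \det L=(\mu+\theta+H_1)(\mu+\theta+H_2).$$

By Eq. (3.14), *$H_1$ and $H_2$ are exact growth rates, for any size of the anisotropy.* In the notation of Ref. [4] they are $1-2\Sigma$ and $1+\Sigma$ per e-fold. These replace the two approximate positive roots given there.

If the three $H_i$ are distinct, $(\theta,e_2,e_3)$ are local coordinates for them. Choose any smooth $e_2(t)$ that equals its background value for $t\le0$ and then departs from it. Solve the first two equations of (3.1) with $\phi=\phi_0$. The resulting metric has constant invariants obeying Eq. (2.9), so it is a solution. It starts at $X_0$ and leaves it. These fixed points are therefore unstable, and their evolution is not even unique.

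### E. Type II fixed points: axisymmetric perturbations

Choose units with $h=s=1$ on the background, so $\theta=2$, and put $K=k^2$. Let $y=\delta\theta$ and $\kappa=\delta k/k$. Then $\delta h=(y+\mu\kappa)/2$ and $\delta s=(y-\mu\kappa)/2$. By Eq. (2.4), the map from $(y,\kappa,\delta q)$ to $(\delta I_1,\delta I_2,\delta I_3/k)$ is

$$L=\begin{pmatrix}\mu+3&-2K&-1\\ \frac w2(\mu+4)&(\mu+2)[(\frac w2-K)\mu-4K]&\mu+2\\ w&(\mu+2)(\mu+w-4K)&\mu+2\end{pmatrix}.\tag{3.15}$$

For an axisymmetric background $q=1/4$. With $j=8K$, Eq. (2.11) gives

$$\frac{\alpha_2}{\alpha_1^3}=\frac{(j-22)^4}{128(j-1)^2(j-8)},\qquad \Lambda\equiv\frac{16\alpha_2K}{\alpha_1}=\frac{j(j-22)^2}{16(j-1)^2(j-8)}.\tag{3.16}$$

The allowed ranges are $j>22$ for $\alpha_1>0$, and $0<j<8$, $j\ne1$, for $\alpha_1<0$.

Axisymmetric perturbations have $\delta q=(y-\mu\kappa)/4$. With $z=\mu+1$, Eq. (3.15) becomes

$$\begin{aligned}4\,\delta I_1&=(4z+7)y+(z-1-j)\kappa,\\ 8\,\delta I_2&=[(3-j)z+5-3j]y-(z+1)[(1+2j)z+2j-1]\kappa,\\ 4\,\delta I_3/k&=(z+2-j)y+(z+1)(3z-2-3j)\kappa.\end{aligned}$$

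The minors of rows $(1,2)$, $(1,3)$, and $(2,3)$ are $-M_1$, $M_2$, and $(z+1)M_3$, where

$$\begin{aligned}M_1&=(8j+4)z^3+(29j+10)z^2+(j^2+31j-2)z+3j^2+12j-12,\\ M_2&=12z^3+(24-12j)z^2-(31j+2)z-j^2-20j-12,\\ M_3&=(10-j)z^2+(j^2-11j+10)z+7j^2-4j-12.\end{aligned}$$

Eliminating $\varphi$ from Eq. (3.13) leaves the quadratic Lagrangian

$$V\left[4\alpha_1\delta I_1^2+64\alpha_2(\delta I_2^2-\delta I_3^2)\right].$$

Taking the adjoint sends $z$ to $-z$. Since $y=d(\delta\ln V)/dt$, the equation for $\ln V$ carries an extra factor $\mu+2$. By the Cauchy-Binet formula, the characteristic polynomial is proportional to $(\mu+2)\chi(z)$, with

$$\chi=M_1(z)M_1(-z)-\tfrac j2M_2(z)M_2(-z)-\Lambda(1-z^2)M_3(z)M_3(-z).\tag{3.17}$$

The coefficient of $z^6$ is $-[64j^2-8j+16-\Lambda(j-10)^2]$. It never vanishes, because $\Lambda<0$ for $j<8$ and $0<\Lambda<1$ for $j>22$. This coefficient is proportional to the determinant of the acceleration Hessian. The axisymmetric equations are thus a smooth dynamical system for $X$ near each of these fixed points.

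As a check, $\chi(1)=-\tfrac12j(j-1)(j+2)(j^2+47j-342)$. A zero mode therefore occurs exactly where the coupling ratio in Eq. (3.16) is stationary in $j$.

Now take $j=13/2$, so that $\alpha_2/|\alpha_1|^3=923521/92928\approx9.94$. With $Z=z^2$,

$$\begin{aligned}16\chi={}&-42688Z^3-208380Z^2+1407948Z-\tfrac{4683433}4\\&+\tfrac{12493}{5808}(1-Z)(196Z^2+22939Z+1062961).\end{aligned}$$

This is proportional to $Z^3+c_2Z^2+c_1Z-c_0$, where

$$5.96<c_2<5.98,\qquad19.2<c_1<19.3,\qquad25.8<c_0<25.9.$$

The cubic is negative at $0.9$ and positive at $1$, so one root lies between them. The other two have sum in $(-6.98,-6.86)$ and product in $(25.8,28.8)$. They are complex conjugates, with

$$(\operatorname{Re}\sqrt Z)^2=\tfrac12(|Z|+\operatorname{Re}Z)<\tfrac12(5.37-3.43)<1.$$

All the eigenvalues, $\mu=-2$ and $\mu=-1\pm\sqrt Z$, have negative real parts. This persists for $j$ near $13/2$, and hence on an open interval of the coupling ratio.

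Axisymmetric types VIII and IX have the additional structure function $c^2{}_{31}=c^3{}_{12}\propto1/a_1$. It enters the equations smoothly and adds only the eigenvalue $-1$. Lyapunov's linearization theorem gives the following.

**Result 5.** *For $\alpha_1<0$ and $\alpha_2/|\alpha_1|^3$ in an open interval around $923521/92928$, a type II solution with $H_1=2H_2=2H_3$ is asymptotically stable among axisymmetric metrics of types II, VIII, and IX.*

### F. Type II fixed points: triaxial perturbations

Finally, consider any type II fixed point, and treat $q$ in Eq. (2.5) as an independent variable. Every zero-energy solution of this auxiliary problem with $q<s^2/4$ solves the true equations, with

$$H_{2,3}=\frac s2\pm\sqrt{\frac{s^2}4-q}.$$

Indeed, every variation of the scale factors induces a variation of the auxiliary variables. The two energies agree because $\partial_q\ell=0$.

At the fixed point,

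$$\left|\det\frac{\partial(\theta,J_2,J_3)}{\partial(h,s,q)}\right|=|k|\,b,\qquad b=2+2K-w>0,$$

since $w\le1/4$. Hence $I=\nabla U$ determines $(\dot h,\dot s,\dot q)$. Likewise, $\partial_h\ell$, $\partial_s\ell$, and $\partial_q\ell=0$ determine $\dot\phi$. The auxiliary problem is thus a smooth system for $(h,s,q,k,\phi,\partial_h\ell,\partial_s\ell)$, to which Eq. (3.14) applies.

Row reduction of Eq. (3.15) gives $\det L=-\tfrac12(\mu+2)p(\mu)$, where

$$p(\mu)=w(\mu+2)(\mu+w-6K)+(b\mu+2w)[(\mu+2)(\mu+3)+w].$$

Equation (2.11) excludes $w=0$. If $w<0$, then

$$p(-2)=4w(w-1-K)>0.$$

If $0<w\le1/4$, then

$$p(-\tfrac52)=\tfrac w2(\tfrac52-w+6K)+(\tfrac52b-2w)(\tfrac14-w)>0.$$

As $\mu\to-\infty$, $p\to-\infty$. In both cases there is a real root $\mu<-2$, and hence an eigenvalue $\nu>0$ with an eigenvector $\mathbf e$.

If the background has $H_2\ne H_3$, the associated outgoing orbit obeys $q<s^2/4$ at early times. This proves instability. If $H_2=H_3$, let $\Delta=s^2/4-q$. There are two cases.

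1. If $\delta\Delta\ne0$ on $\mathbf e$, choose the sign of $\mathbf e$ so that $\Delta\sim Ce^{\nu t}$ with $C>0$. The derivatives of $\Delta$ are $O(e^{\nu t})$, so $\sqrt\Delta$ and its first two derivatives tend to zero as $t\to-\infty$. The orbit is a true solution leaving $X_0$.
2. If $\delta\Delta=0$ on $\mathbf e$, the mode solves the linearized axisymmetric equations. Its metric part is non-zero, since otherwise $\varphi=(U'')^{-1}\delta I$ would vanish too. The smooth system of Sec. III E then has an outgoing orbit.

Every type II fixed point is therefore unstable. Combining this with Result 1 and Secs. III B and III D gives our main conclusion.

**Result 6.** *For every $\alpha_1\ne0$ and $\alpha_2>0$, every exponential inflationary solution of the form (2.3) is unstable within the diagonal metrics of its own Bianchi type.*

## IV. Conclusions

The SBR gravity has more exponential solutions than a type I analysis reveals, since the Pontryagin density supports anisotropic inflation in the original model. Nevertheless, neither the original nor the modified model has a stable exponential inflation among diagonal Bianchi metrics.

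Under axisymmetric perturbations, the picture suggested by Ref. [4] is reversed. The de Sitter solution is always unstable, while an anisotropic solution can be an attractor. In the very range where de Sitter space attracts isotropic solutions, generic small shear produces a curvature singularity.

We have treated Eq. (2.1) as an exact classical action. Our results do not apply to an effective-theory treatment in which the additional solutions are discarded order by order in $\alpha_2$. Result 4 shows that some such prescription is needed if slow-roll inflation in the model is to survive small shear. We have not classified non-diagonal exponential backgrounds or those with a non-expanding direction.

## Appendix: Geometrical quantities of the type I and II metrics

Take $\omega^1=dx-2k_0y\,dz$, $\omega^2=dy$, and $\omega^3=dz$, so that $k=k_0a_1/(a_2a_3)$. The spatial sectional curvatures of the planes $23,31,12$ are $-3k^2,k^2,k^2$.

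In the orthonormal frame, with $(i,j,l)$ cyclic, let $E_i=R^{0i}{}_{0i}$, $S_i=R^{jl}{}_{jl}$, and $B_i=R^{0i}{}_{jl}$. The Gauss, Codazzi, and Ricci equations give

$$\begin{aligned}E_i&=\dot H_i+H_i^2,\\ (S_i)&=(H_2H_3-3k^2,\ H_1H_3+k^2,\ H_1H_2+k^2),\\ (B_i)&=k\,(2H_1-H_2-H_3,\ H_3-H_1,\ H_2-H_1).\end{aligned}\tag{A1}$$

The overall signs of $B_i$ and $P_4$ depend on conventions and drop out of the action. Contraction yields

$$R=2\sum_i(E_i+S_i),\qquad \mathcal G=8\sum_i(E_iS_i-B_i^2),\qquad P_4=8\sum_iB_i(E_i+S_i).\tag{A2}$$

Substituting Eq. (A1) and $\dot k=(h-s)k$ gives Eq. (2.4). For type I,

$$R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=4\sum_i(E_i^2+S_i^2).\tag{A3}$$
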